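\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\avg}{\operatorname*{avg}}

\title{Rectifiable Nets in Rigid Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A separated net in Euclidean space is biLipschitz equivalent to a lattice whenever its discrepancy is summable over dyadic scales. We show that the threshold is entirely different in a nilpotent Lie group with rigid asymptotic cone. There, a repetitive net can be biLipschitz equivalent to a net of constant covolume only if its discrepancy is $O(r^{-1+\epsilon})$ for every $\epsilon>0$. Up to $\epsilon$, this is the rate forced by bounded displacement. In many groups the conclusion holds for all nets. As an application, we locate the Diophantine threshold for rectifiability of cut-and-project quasi-crystals with interval windows. The main tool is a version of Pansu's theorem for quasi-isometries with a sharp exponent.
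\end{abstract}
\maketitle

\section{Introduction}

A \emph{separated net} in a metric space is a uniformly discrete subset that comes within a bounded distance of every point. There are two standard ways to compare nets.

\begin{defi}[BL and BD equivalence]
Two nets are \emph{BL equivalent} if there is a biLipschitz bijection between them. They are \emph{BD equivalent} if there is a bijection that moves points a bounded distance.
\end{defi}

In $\R^n$ these relations are far apart, and the gap can be measured by \emph{discrepancy}, the amount by which the density of a net in a cube of side $r$ depends on the cube. BD equivalence to a lattice forces discrepancy $O(r^{-1})$, and by Laczkovich \cite{Lac} a slightly faster decay on dyadic cubes is sufficient. Burago--Kleiner \cite{BK} and McMullen \cite{McM} showed that some nets are not BL equivalent to a lattice. However, any discrepancy that is summable over dyadic scales guarantees BL equivalence to a lattice \cite{BK2,ACG}. In particular, any power decay is enough.

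Dymarz, Kelly, Li and Lukyanenko \cite{DKLL} carried Laczkovich's criterion and the counterexamples to nilpotent Lie groups. The positive BL theory was left open. They could not lift BL equivalences from a quotient group, and so could not analyze their quasi-crystals up to BL equivalence. They also repeated the question from \cite{BK2} of whether all lattices in one group are BL equivalent. Burago \cite{Bur} has since answered it negatively, using the covolume as an obstruction.

In this paper we show that for a large class of groups there is essentially no positive BL theory beyond bounded displacement. The two relations have the same critical exponent.

\subsection{Summary of Results}

Let $G$ be a connected, simply connected nilpotent Lie group of dimension $n$, with a left-invariant Riemannian metric $d$. We use exponential coordinates adapted to the lower central series (see \S\ref{sec:coords}). They come with dilations $\delta_r$, and the abelianization is a coordinate projection $\pi:G\to V_1=\R^m$. Set $U=[-1,1]^n$ and $B(p,r)=p\,\delta_r(U)$. This box has volume $2^nr^Q$, where $Q$ is the homogeneous dimension. We write $G_0$ for the asymptotic cone of $G$, and $\cA$ for its group of graded automorphisms.

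Following \cite{DKLL}, a net has \emph{constant covolume} $v$ if $G$ can be partitioned into measurable tiles of volume $v$ and bounded diameter, each containing one point of the net. Lattices are examples. So are the $\Lambda$-nets $G(\Lambda)=\prod\lambda_i\Z$, which exist in every $G$.

\begin{defi}
A net $Y\subset G$ is \emph{rectifiable} if it is BL equivalent to a net of some constant covolume. Its \emph{discrepancy} on $\Omega\subset G$ is
$$\Delta_Y(r;\Omega)=r^{-Q}\sup_{p,q\in\Omega}\big|\#(Y\cap B(p,r))-\#(Y\cap B(q,r))\big|,$$
and $\Delta_Y(r)=\Delta_Y(r;G)$. The net is \emph{repetitive} if, for each bounded $K\subset G$, every large enough ball contains a point $x$ with $Y\cap xK=x(Y\cap K)$.
\end{defi}

\begin{defi}[Rigid groups]
We call $G$ \emph{rigid} if the polynomial contact vector fields on $G_0$ form a finite-dimensional space. We call it \emph{affinely rigid} if, in addition, every biLipschitz homeomorphism of $G_0$ that fixes the identity belongs to $\cA$.
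\end{defi}

Rigidity holds exactly when no nonzero $X\in V_1\otimes\mathbb C$ has $\operatorname{rank}\ad X\le1$ in the complexified Lie algebra of $G_0$ \cite{OW}. Free nilpotent groups of step at least three are rigid, as are those of step two on at least three generators. Affinely rigid groups include the quaternionic Heisenberg groups \cite{Pan89}, the unipotent upper triangular groups of size at least four \cite{KMXflag,CO}, and all rigid $G$ for which $\cA$ acts conformally on $V_1$ \cite{CC,CO}. The Regularity Conjecture of \cite{KMX} predicts that every rigid group is affinely rigid. We do not assume it.

\medskip
\noindent{\bf BL-equivalence.} Our main result is proved in \S\ref{sec:BL}.

\begin{thm}\label{thm:main}
Let $G$ be rigid, let $Y\subset G$ be a rectifiable net, and let $\epsilon>0$.
\begin{enumerate}[(a)]
\item There are balls $\Omega_j$ of radii $\rho_j\to\infty$ and a constant $C$ such that $\Delta_Y(r;\Omega_j)\le Cr^{-1+\epsilon}$ for all $j$ and all $1\le r\le\rho_j$.
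\item If $Y$ is repetitive, or if $G$ is affinely rigid, then $\Delta_Y(r)=O(r^{-1+\epsilon})$.
\end{enumerate}
\end{thm}

The exponent cannot be improved, since the integer points $G(\Z)$ have discrepancy at least $c/r$ for arbitrarily large $r$. Theorem \ref{thm:main} comes from a statement about maps. Pansu's theorem says that a quasi-isometry resembles a graded automorphism at some places and scales, with no rate. We obtain a rate, valid at all points and all scales of a large region.

\begin{thm}\label{thm:maps}
Let $G$ be rigid and let $f:G\to G$ be a quasi-isometry. There are points $p_j$, radii $\rho_j\to\infty$, and elements $M_j$ of a compact subset of $\cA$ with the following property. For every $\epsilon>0$ there is $C$ such that
$$\big|\delta_{1/r}\big(f(p)^{-1}f(p\,\delta_rg)\big)-M_jg\big|\le Cr^{-1+\epsilon}$$
whenever $g\in U$, $d(p,p_j)\le\rho_j$ and $1\le r\le\rho_j$. If $G$ is affinely rigid, then one $M\in\cA$ satisfies this estimate for all $p\in G$ and all $r\ge1$.
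\end{thm}

\medskip
\noindent{\bf Comparison with BD-equivalence.} A net $Y'\subset\Z^m$ lifts to the \emph{product net}
$$\widehat{Y'}=G(\Z)\cap\pi^{-1}(Y').$$
For integers $N\ge1$, let $D(N)$ be the largest difference between the densities of $Y'$ in two cubes $x+[0,N)^m$ with $x\in\Z^m$.

\begin{thm}\label{thm:product}
Let $G$ be rigid and let $Y'\subset\Z^m$ be a repetitive net. If $\sum_k2^kD(2^k)<\infty$, then $\widehat{Y'}$ is BD equivalent to a $\Lambda$-net. If $\widehat{Y'}$ is rectifiable, then $D(N)=O(N^{-1+\epsilon})$ for every $\epsilon>0$.
\end{thm}

The first assertion is a consequence of \cite{Lac,DKLL}, and is included for comparison. The second shows that the Burago--Kleiner criterion fails by a full power of $r$. It also shows that the BL lifting lemma sought in \cite{DKLL} fails, even if the covolume of the target is allowed to vary.

\begin{cor}\label{cor:BK}
Let $G$ be rigid and $\gamma<1$. There is a net $Y'\subset\Z^m$, BL equivalent to $\Z^m$, whose lift has discrepancy $O(r^{-\gamma})$ and is not rectifiable.
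\end{cor}

Next we turn to the quasi-crystals of \cite{DKLL} with one-dimensional internal space. For $a\in\R^m\setminus\Q^m$ and $0<w<1$, set
$$Y(a,w)=\{g\in G(\Z):\langle a,\pi(g)\rangle\in[0,w)+\Z\}.$$
Let $\|\cdot\|$ denote distance to the nearest integer point in the supremum norm. Let $\omega(a)$ be the supremum of those $\omega$ for which $\|qa\|<q^{-\omega}$ holds for infinitely many integers $q\ge1$. Almost every $a$ has $\omega(a)=1/m<1$.

\begin{thm}\label{thm:QC}
Let $G$ be rigid.
\begin{enumerate}[(a)]
\item If $\omega(a)<1$, then $Y(a,w)$ is BD equivalent to a $\Lambda$-net for every $w$.
\item If $\omega(a)>1$, then $Y(a,w)$ is not rectifiable for almost every $w$.
\item For every $w$, the set of $a$ for which $Y(a,w)$ is not rectifiable is residual.
\end{enumerate}
\end{thm}

In contrast, Haynes \cite{Hay} proved that planar cut-and-project sets with interval windows are rectifiable. Part (a) uses only the Fourier-analytic method of \cite{HKW}. The new content is in (b) and (c).

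\begin{remark}
Several ideas in the proof are borrowed. Working where a map stretches the most goes back, in this subject, to \cite{BK,McM}. Extreme first-layer differentials of blow-downs were used by Mukherjee--Samanta--Thandar \cite{MST} and by Burago \cite{Bur} to study cohomology. Proving decay by rescaling at a nearly worst ball is Simon's approach to Schauder estimates \cite{Sim}. Weak contact fields on rigid groups were studied by Lelmi \cite{Lel}. The step that allows us to avoid the Regularity Conjecture is Proposition \ref{prop:spots}.
\end{remark}

\begin{remark}
We do not settle the quasi-isometric classification of nilpotent groups. Our results also leave out non-rigid groups, the critical exponent itself, and the conclusion of Theorem \ref{thm:main}(b) for arbitrary nets in rigid groups not known to be affinely rigid.
\end{remark}

\begin{question}
Does the conclusion of Theorem \ref{thm:product} hold in the real Heisenberg groups?
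\end{question}

\section{Nilpotent Lie groups}

\subsection{Exponential coordinates}\label{sec:coords}

Write the Lie algebra as $\mg=V_1\oplus\dots\oplus V_s$, so that $V_i\oplus\dots\oplus V_s$ is the $i$-th term of the lower central series. Fix a basis $e_1,\dots,e_n$ that lists bases of $V_1,\dots,V_s$ in order, and let $|\cdot|$ be the associated Euclidean norm. We identify $G$ with $\mg=\R^n$ by the exponential map. The dilation $\delta_r$ multiplies $V_i$ by $r^i$. For $0<t\le1$ put
$$x*_ty=\delta_t\big(\delta_{1/t}x\cdot\delta_{1/t}y\big).$$
This is a polynomial in $(t,x,y)$, and $*_0$ is the group law of the Carnot group $G_0$. Thus
\begin{equation}\label{eq:laws}
x*_ty=x*_0y+O(t)\quad\text{on bounded sets.}
\end{equation}
Each coordinate of $x*_ty$ is the sum of the corresponding coordinates of $x$ and $y$, plus a polynomial in coordinates from lower layers. Hence Lebesgue measure is bi-invariant and $\pi$ is a homomorphism, for every $t$. By \cite{Gui}, there is $C$ such that for $r\ge1$ the box $B(p,r)$ lies between the metric balls of radii $r/C$ and $Cr$ about $p$.

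An element $M\in\cA$ is a linear map commuting with the dilations. We write $M_1$ for its restriction to $V_1$, and $|M_1|$ for the Hilbert--Schmidt norm. Since $V_1$ generates, $M$ is a fixed polynomial function of $M_1$.

\subsection{Blow-downs}

Fix a quasi-isometry $f:G\to G$. For $r\ge1$ set
$$f_{p,r}(g)=\delta_{1/r}\big(f(p)^{-1}f(p\,\delta_rg)\big).$$
These maps are uniformly bounded on bounded sets. For $t=1/r$, $q=p\,\delta_rx$ and $\lambda r\ge1$, we have the identity
\begin{equation}\label{eq:cocycle}
f_{p,r}(x*_t\delta_\lambda g)=f_{p,r}(x)*_t\delta_\lambda f_{q,\lambda r}(g).
\end{equation}
For a map $F:G_0\to G_0$ we use the same notation with the law $*_0$, allowing all $r>0$.

A \emph{blow-down} of $f$ is a locally uniform limit of maps $f_{p_j,r_j}$ with $r_j\to\infty$. By \cite{Pan83,Bre}, every such sequence has a convergent subsequence, and the blow-downs are uniformly biLipschitz homeomorphisms of $G_0$ with its Carnot--Carath\'eodory metric. By \eqref{eq:cocycle} and a diagonal argument, the set $\cS$ of blow-downs is compact and invariant under $F\mapsto F_{x,\lambda}$.

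Pansu's differentiation theorem \cite{Pan89} says that for almost every $x$, the maps $F_{x,\lambda}$ converge as $\lambda\to0$ to an element $DF(x)\in\cA$. Therefore $\cS\cap\cA$ is compact and nonempty, and it contains $DF(x)$ for every $F\in\cS$ and almost every $x$. We write $D_1F(x)$ for the restriction of $DF(x)$ to $V_1$.

\begin{defi}[Excess and slope]
For $M\in\cA$ put
$$E(p,r;M)=\sup_{g\in U}|f_{p,r}(g)-Mg|,\qquad \beta(p,r)=\inf_{M\in\cA}E(p,r;M).$$
We call $\beta$ the \emph{excess}. The \emph{slope} $S(p,r)\in\operatorname{End}(V_1)$ is defined by $S(p,r)e_i=\pi f_{p,r}(e_i)$ for $i\le m$.
\end{defi}

Both $\beta$ and $S$ are bounded. For a map $F$ of $G_0$ we write $\beta_F$ and $S_F$.

\begin{lemma}\label{lem:slope}
\begin{enumerate}[(a)]
\item We have $|S(p,r)-M_1|\le CE(p,r;M)$.
\item If $B(p,r)\subset B(p',r')$, then $|S(p,r)-S(p',r')|\le C(r'/r)\,\beta(p',r')$.
\item If $|M_1|\le A$, then $E(p,r;M)\le C_A\big(\beta(p,r)+|S(p,r)-M_1|\big)$.
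\end{enumerate}
\begin{proof}
Part (a) is immediate. For $y\in B(p',r')$ we have
$$|\pi f(y)-\pi f(p')-M_1(\pi y-\pi p')|\le r'E(p',r';M).$$
Taking $y=p$ and $y=p\,\delta_re_i$ and subtracting gives $|S(p,r)-M_1|\le C(r'/r)E(p',r';M)$. Together with (a), this proves (b).

For (c), choose $M'$ with $E(p,r;M')$ arbitrarily close to $\beta(p,r)$. By (a), $M'_1$ is bounded. Hence $|M-M'|\le C_A|M_1-M_1'|$, and we apply (a) once more.
\end{proof}
\end{lemma}

We will use (b) in two ways, and refer to both as \emph{chaining}. Slopes at one point and two scales differ by at most $C$ times the sum of the excesses at the dyadic scales in between. Slopes at one scale and two points are compared through a box that contains both of the corresponding boxes.

\subsection{Contact fields}

In this subsection all products and brackets are those of $G_0$. Write a vector field in the left-invariant frame as a map $\xi:G_0\to\mg$, with components $\xi_i\in V_i$. It is a \emph{contact field} if
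$$\cD\xi:=\big(X\xi+[X,\xi]\ \bmod V_1\big)_{X\in\{e_1,\dots,e_m\}}=0,$$
where $X$ acts as a left-invariant derivative. A polynomial field has \emph{degree $k$} if each $\xi_i$ is homogeneous of degree $i+k$ under the dilations. The contact fields of degree $0$ are exactly the generators
$$\xi^D(x)=\tfrac{d}{d\tau}\big|_{\tau=0}\,x^{-1}e^{\tau D}(x)$$
of the flows of graded derivations $D$ \cite{Tan,OW}.

Let $X^I$ denote a product of $|I|$ of the derivatives $e_1,\dots,e_m$. Recall that a distribution killed by all $X^I$ of some fixed length is a polynomial.

\begin{lemma}\label{lem:finite}
Suppose $G$ is rigid. There is $N$ such that for $|I|\ge N$ we have $X^I\xi=P_I\cD\xi$ for every distribution $\xi$, where $P_I$ is a matrix of left-invariant differential operators.
\begin{proof}
Let $\mathcal U$ be the graded algebra of left-invariant differential operators. Linear differential expressions in $\xi$ form the module $\mathcal U\otimes\mg^*$, which we grade by giving $V_i^*$ degree $-i$. Evaluation at the identity is a perfect pairing between expressions of degree $k$ and polynomial fields of degree $k$.

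The components of $\cD\xi$ are homogeneous, so they generate a graded left submodule $\mathcal I$. A polynomial vanishes if and only if all of its left-invariant derivatives vanish at the identity. So the annihilator of $\mathcal I$ in degree $k$ consists of the contact fields of degree $k$. For large $k$ there are none, and then $\mathcal I$ contains every expression of degree $k$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:liouville}
Suppose $G$ is rigid. Let $\xi$ be a continuous field on $G_0$ with $\cD\xi=0$ in distributions. Assume that $\xi(0)=0$ and $\sup_{\delta_\lambda U}|\xi_1|=O(\lambda^{3/2})$ as $\lambda\to\infty$. Then $\xi=\xi^D$ for a graded derivation $D$.
\begin{proof}
By Lemma \ref{lem:finite}, $\xi$ is a polynomial. Each homogeneous part $\eta$ of $\xi$ is a contact field with $\eta(0)=0$. Suppose $\eta$ has degree $k\ne0$. Then $\eta_1=0$: for $k\ge1$ by the growth assumption, and for $k<0$ because $\eta_1$ is constant. The equations $X\eta_{i+1}=-[X,\eta_i]$ now give $\eta=0$, one layer at a time.
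\end{proof}
\end{lemma}

\section{BiLipschitz Perturbations}\label{sec:BL}

Throughout this section $G$ is rigid, $f$ is a fixed quasi-isometry, and $\frac12<\alpha<1$. We want to show that the excess decays like $r^{-\alpha}$, and we do so by examining a ball on which this fails most badly.

There are two possibilities. If the excess on that ball is small, we linearize and apply Lemma \ref{lem:liouville}. If it is not small, we obtain a blow-down that is asymptotic to an automorphism without being one. We exclude the second possibility by working where $f$ stretches the most.

\subsection{Balls of small excess}

\begin{prop}\label{prop:linear}
There is no sequence $(q_j,h_j)$ with the following two properties, where $b_j=\beta(q_j,h_j)$.
\begin{enumerate}[(i)]
\item We have $b_j\to0$ and $b_jh_j\to\infty$.
\item For each $K\ge 1$ and all large $j$,
$$\beta(q,\lambda h_j)\le6\,b_j\max(\lambda^{-\alpha},\lambda^{1/2})\quad\text{whenever } d(q,q_j)\le Kh_j,\ \ K^{-1}\le\lambda\le K.$$
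\end{enumerate}
\end{prop}

\begin{proof}
Suppose there is such a sequence. Write $b=b_j$, $h=h_j$ and $t=1/h$, so that $t=o(b)$. Choose $M_j\in\cA$ with $E(q_j,h;M_j)\le2b$. Every limit point of $M_j$ agrees on $U$ with a blow-down, so $M_j$ and $M_j^{-1}$ are bounded. Define
$$F_j=M_j^{-1}\circ f_{q_j,h},\qquad \xi^j(x)=b^{-1}\big(x^{-1}*_0F_j(x)\big).$$

Fix $\lambda\ge1$. Chaining and Lemma \ref{lem:slope}(c) give $E(q_j,\lambda h;M_j)\le Cb\lambda^{1/2}$ for large $j$, with $C$ independent of $\lambda$. Thus $F_j(\delta_\lambda g)=\delta_\lambda(g+O(b\lambda^{1/2}))$ for $g\in U$. It follows that the $\xi^j$ are bounded on compact sets, and that
\begin{equation}\label{eq:growth}
\limsup_j\ \sup_{\delta_\lambda U}|\pi\xi^j|\le C\lambda^{3/2}.
\end{equation}

Now fix a compact set $\mathcal X\subset\mg$ and $0<\lambda\le1$. For $x\in\mathcal X$ put $q=q_j\delta_hx$. Chain from $(q,\lambda h)$ up to $(q,h)$ and then across to $(q_j,h)$. For large $j$ this gives
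$$E(q,\lambda h;M_j)\le C_{\mathcal X}\,b\lambda^{-\alpha}.$$
Let $g\in U$ and $y=x*_t\delta_\lambda g$. By \eqref{eq:cocycle} and \eqref{eq:laws},
$$F_j(y)=F_j(x)*_0\delta_\lambda\big(g+O(b\lambda^{-\alpha})\big)+o(b),\qquad y=x*_0\delta_\lambda g+o(b).$$
Here the constants in $O(\cdot)$ depend only on $\mathcal X$, and $o(\cdot)$ refers to $j\to\infty$ with $\lambda$ fixed. Multiplying in $G_0$, we obtain
$$y^{-1}F_j(y)=\Big[(\delta_\lambda g)^{-1}\big(x^{-1}F_j(x)\big)(\delta_\lambda g)\Big]\cdot\delta_\lambda\big(O(b\lambda^{-\alpha})\big)+o(b).$$
Both factors are $O(b)$ for fixed $\lambda$, so their product differs from their sum by $o(b)$. Therefore
\begin{equation}\label{eq:increment}
\xi^j(x*_t\delta_\lambda g)=\Ad(\delta_\lambda g)^{-1}\xi^j(x)+\delta_\lambda\big(O(\lambda^{-\alpha})\big)+o(1),
\end{equation}
where $\Ad$ is the adjoint action of $G_0$.

The set $x*_t\delta_\lambda U$ contains a Euclidean ball about $x$ whose radius does not depend on $j$ or on $x\in\mathcal X$. By \eqref{eq:increment}, the oscillation of $\xi^j$ on this set is $O(\lambda^{1-\alpha})+o(1)$. The Arzel\`a--Ascoli argument therefore gives a subsequence converging locally uniformly to a continuous field $\xi$ with $\xi(0)=0$. The limit satisfies \eqref{eq:increment} with $t=0$ and without the last term.

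Take $g=X\in\{e_1,\dots,e_m\}$. As $\lambda\to0$,
$$\lambda^{-1}\big(\xi(x*_0\lambda X)-\Ad(\lambda X)^{-1}\xi(x)\big)\longrightarrow X\xi+[X,\xi]$$
in distributions. For $i\ge2$, the $V_i$-component of the left side is $O(\lambda^{i-1-\alpha})$, which tends to $0$. Hence $\cD\xi=0$.

By \eqref{eq:growth} and Lemma \ref{lem:liouville}, $\xi=\xi^D$ for some graded derivation $D$. This means that $F_j=e^{bD}+o(b)$ uniformly on $U$. So $E(q_j,h;M_je^{bD})=o(b)$, which contradicts the definition of $b$.
\end{proof}

\subsection{Maps of maximal stretch}

\begin{prop}\label{prop:spots}
Let $M\in\cA$, and let $F$ be a biLipschitz homeomorphism of $G_0$ with $F(0)=0$. Suppose that
\begin{enumerate}[(i)]
\item $|D_1F|\le|M_1|$ almost everywhere, and
\item $\beta_F(x,\lambda)+|S_F(x,\lambda)-M_1|\le C\lambda^{-1/2}$ for all $x\in G_0$ and $\lambda\ge1$.
\end{enumerate}
Then $F=M$.
\end{prop}

\begin{proof}
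All products in this proof are taken in $G_0$. By (i), the function $\mu=2\langle M_1-D_1F,M_1\rangle$ satisfies
\begin{equation}\label{eq:deficit}
\mu\ge|D_1F-M_1|^2 .
\end{equation}
Thus $\mu$ is linear in the derivative and also controls its square. If $\mu=0$ almost everywhere, then $F(x)M(x)^{-1}$ has zero horizontal derivatives, and $F=M$. Assume otherwise, and set
$$\kappa(r)=\sup_x\ \avg_{B(x,r)}\mu>0 .$$

For almost every $y$, the vector $S_F(y,\sqrt r)e_i$ is the average of $D_1F\,e_i$ along the horizontal segment of length $\sqrt r$ that starts at $y$ in the direction $e_i$. Right translation by a point of such a segment changes $B(x,r)$ by a set of relative measure $O(r^{-1/2})$. Averaging (ii) over $y\in B(x,r)$ therefore gives $\kappa(r)=O(r^{-1/4})$.

Choose $r_j\ge j$ at which $r^{1/8}\kappa(r)$ is at least half of its supremum over $[j,\infty)$. Put $\kappa_j=\kappa(r_j)$, and choose $x_j$ so that the average of $\mu$ on $B(x_j,r_j)$ is at least $\kappa_j/2$. Define
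$$F_j=M^{-1}\circ F_{x_j,r_j},\qquad c_j=D_1F_j-I,\qquad \mu_j(x)=\mu(x_j\delta_{r_j}x).$$
Then $\mu_j$ is a fixed linear functional of $c_j$. By \eqref{eq:deficit} and our choices,
\begin{equation}\label{eq:mass}
|c_j|^2\le C\mu_j,\qquad \avg_U\mu_j\ge\kappa_j/2,\qquad \avg_{\delta_KU}\mu_j\le2K^{-1/8}\kappa_j\quad(K\ge1).
\end{equation}

By (ii) and Lemma \ref{lem:slope}(c), $F_j$ tends to the identity locally uniformly. Compose $F_j$ with a left translation so that $u_j(x)=x^{-1}F_j(x)\in\mg$ has mean zero on $U$. The translation is found by solving for one layer at a time, and it tends to the identity. So $u_j\to0$ locally uniformly, and $c_j$ is unchanged.

We now drop the index on $u$ and $c$. For $X\in\{e_1,\dots,e_m\}$, differentiating $F_j(x)=x\,u(x)$ shows that the left logarithmic derivative of $u$ along $X$ is $X+cX-\Ad(u)^{-1}X$. In exponential coordinates this reads
\begin{equation}\label{eq:pde}
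Xu+[X,u]=cX+R_X .
\end{equation}
The remainder $R_X$ is a sum of iterated brackets, each of order at least two in $(u,c)$. Its $V_1$-component vanishes. On compact sets its $V_k$-component is at most $C|u_{<k}|(|c|+|u_{<k}|)$, where $u_{<k}$ collects the layers below $k$. In particular $\cD u=R$, and $Xu_1=cX$ for the first layer $u_1$. Lemma \ref{lem:finite} gives left-invariant operators $P_I'$ with
\begin{equation}\label{eq:high}
X^Ic=P'_IR\qquad(|I|\ge N).
\end{equation}

\begin{claim}
On every compact set, $\|R\|_{L^1}=o(\kappa_j)$.
\begin{proof}
We use the local Poincar\'e inequality and Rellich theorem for horizontal derivatives \cite{Jer,HK}. By \eqref{eq:mass}, $c/\sqrt{\kappa_j}$ is bounded in $L^2_{\rm loc}$. Since $u$ has mean zero on $U$, so is $u_1/\sqrt{\kappa_j}$.

Since $c$ is bounded, \eqref{eq:pde} gives $|Xu_k|\le C|u_{<k}|$ on compact sets for $k\ge2$. By induction on the layer, the $L^2$ norm of $u$ on any box is at most a constant times the $L^2$ norm of $u_1$ on a larger box. So $u/\sqrt{\kappa_j}$ is bounded in $L^2_{\rm loc}$. As $u\to0$ locally uniformly, $R/\sqrt{\kappa_j}\to0$ in $L^2_{\rm loc}$.

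By \eqref{eq:high}, any weak limit of $c/\sqrt{\kappa_j}$ is a polynomial. By \eqref{eq:mass}, its mean square on $\delta_KU$ tends to $0$ as $K\to\infty$, so it vanishes. The Rellich theorem now shows that $u_1/\sqrt{\kappa_j}\to0$ in $L^2_{\rm loc}$, and the same follows for $u/\sqrt{\kappa_j}$. Finally,
$$\|R\|_{L^1}\le C\|u\|_{L^2}\big(\|c\|_{L^2}+\|u\|_{L^2}\big)=o(\kappa_j).\qedhere$$
\end{proof}
\end{claim}

We now normalize by $\kappa_j$ in place of $\sqrt{\kappa_j}$. By \eqref{eq:mass}, the nonnegative functions $\mu_j/\kappa_j$ have locally bounded mass. A subsequence converges weakly to a measure $\nu$ with $\nu(U)>0$. Since $\mu_j$ is linear in $c$, the claim and \eqref{eq:high} show that $X^I\nu=0$ for $|I|\ge N$.

So $\nu$ has a nonnegative polynomial density. Its averages on $\delta_KU$ tend to $0$ by \eqref{eq:mass}, which forces $\nu=0$. This is a contradiction.
\end{proof}

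\subsection{Decay of the excess}

Choose $M\in\cS\cap\cA$ with $|M_1|$ maximal. Choose $p_j$ and $R_j\to\infty$ with $f_{p_j,R_j}\to M$. If $G$ is affinely rigid we make a different choice: we take $p_j=0$, and let $M$ be any blow-down at this point.

\begin{prop}\label{prop:decay}
There is $\tau\ge1$ such that, for all $j$, all $q\in G$ and all $h\ge1$,
\begin{equation}\label{eq:weight}
\beta(q,h)\le\left(\frac{\tau+d(p_j,q)^2/R_j}{h}\right)^{\alpha}+\left(\frac h{R_j}\right)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Since $\beta$ is bounded, for each $j$ the inequality holds once $\tau$ is large enough. Let $\tau_j\ge1$ be the least power of $2$ for which it holds, and let $W_j(q,h)$ be the right side with $\tau=\tau_j$. Suppose that $\tau_j\to\infty$ along a subsequence. The inequality fails for $\tau_j/2$ at some $(q_j,h_j)$. Hence $b_j=\beta(q_j,h_j)$ satisfies
\begin{equation}\label{eq:near}
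\tfrac12W_j(q_j,h_j)\le b_j\le W_j(q_j,h_j).
\end{equation}
The numbers $b_j$ are bounded, so
\begin{equation}\label{eq:sizes}
\tau_j+d(p_j,q_j)^2/R_j\le Ch_j,\qquad h_j\le CR_j .
\end{equation}
In particular $h_j\to\infty$.

By \eqref{eq:cocycle} and the choice of $p_j$ and $R_j$, we have
\begin{equation}\label{eq:top}
f_{q_j,h_j'}\to M\quad\text{whenever $h_j'/R_j$ stays in a compact subset of $(0,\infty)$.}
\end{equation}
If $h_j/R_j$ were bounded below along a subsequence, this would give $b_j\to0$ along it, contrary to \eqref{eq:near}. So $h_j/R_j\to0$.

If $d(q,q_j)\le Kh_j$, then $d(p_j,q)^2\le2d(p_j,q_j)^2+2K^2h_j^2$. Also, since $\alpha>\frac12$, we have $(2K^2h_j/R_j)^\alpha\le(h_j/R_j)^{1/2}$ for large $j$. So for large $j$, all such $q$, and all $\lambda\ge1/h_j$,
$$\beta(q,\lambda h_j)\le W_j(q,\lambda h_j)\le3\max(\lambda^{-\alpha},\lambda^{1/2})\,W_j(q_j,h_j)\le 6\,b_j\max(\lambda^{-\alpha},\lambda^{1/2}).$$
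After passing to a subsequence, we are in one of two cases.

\medskip
{\bf Case 1:} $b_j\to0$. By \eqref{eq:near}, $b_jh_j\ge\frac12h_j^{1-\alpha}\to\infty$. This contradicts Proposition \ref{prop:linear}.

\medskip
{\bf Case 2:} $b_j$ is bounded below, and $f_{q_j,h_j}$ converges to some $F\in\cS$. Then $\beta_F(0,1)>0$, so $F\notin\cA$. If $G$ is affinely rigid, this is already a contradiction. Otherwise we check the hypotheses of Proposition \ref{prop:spots}.

Hypothesis (i) holds by the choice of $M$, because $DF\in\cS\cap\cA$ almost everywhere. For (ii), we pass to the limit in $\beta\le W_j$, using \eqref{eq:sizes} and $h_j/R_j\to0$. This gives
\begin{equation}\label{eq:limitdecay}
\beta_F(x,\lambda)\le C\lambda^{-\alpha}\qquad(x\in G_0,\ \lambda>0).
\end{equation}
By chaining, $S_F(x,\lambda)$ is within $C\lambda^{-\alpha}$ of a limit $S_\infty$ that does not depend on $x$.

To identify $S_\infty$, fix $\lambda\ge1$ and $0<\theta<1$. Let $h_j'$ be a number of the form $2^k\lambda h_j$ in $[\theta R_j,2\theta R_j)$. Chaining at $q_j$ and using $\beta\le W_j$, we get
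$$|S(q_j,\lambda h_j)-S(q_j,h_j')|\le C(\lambda^{-\alpha}+\theta^{1/2}).$$
Let $j\to\infty$ and apply \eqref{eq:top}. Then let $\theta\to0$ and $\lambda\to\infty$. We find $S_\infty=M_1$, so (ii) holds. Proposition \ref{prop:spots} gives $F=M$, which is again a contradiction.

\medskip
Hence the $\tau_j$ are bounded, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
We may assume $\epsilon<\frac12$, and we set $\alpha=1-\epsilon$. Let $\rho_j=R_j^{1/4}$, and discard the indices with $R_j<1$. When $d(p_j,q)$ and $h$ are both $O(\rho_j)$, Proposition \ref{prop:decay} gives $\beta(q,h)\le Ch^{-\alpha}$.

Choose $M_j\in\cA$ with $E(p_j,\rho_j;M_j)\le\beta(p_j,\rho_j)+\rho_j^{-1}$. This choice does not depend on $\epsilon$. Every limit point of $M_j$ agrees on $U$ with a blow-down, so the $M_j$ lie in a compact subset of $\cA$. For $d(p,p_j)\le\rho_j$ and $1\le r\le\rho_j$, chaining gives $|S(p,r)-(M_j)_1|\le Cr^{-\alpha}$. Lemma \ref{lem:slope}(c) then yields $E(p,r;M_j)\le Cr^{-\alpha}$.

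If $G$ is affinely rigid, then $p_j=0$. Letting $j\to\infty$ in \eqref{eq:weight} gives $\beta(q,h)\le(\tau/h)^\alpha$ for all $q$ and $h\ge1$. By chaining, $S(p,r)$ is within $Cr^{-\alpha}$ of a limit that does not depend on $p$. This limit is $M_1$, because $S(0,R_j)\to M_1$. We conclude by Lemma \ref{lem:slope}(c) as before.
\end{proof}

\subsection{Counting points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a biLipschitz bijection from $Y$ to a net $Z$ of constant covolume $v$. Extend it to a quasi-isometry $f$ of $G$, and apply Theorem \ref{thm:maps} with $\epsilon<1$. Write $\alpha=1-\epsilon$.

Since $f$ is a quasi-isometry and the $M_j$ are bounded, there is $K\ge1$ with the following property. For all $j$, all $p$ and all $r\ge1$, the preimage of $f(p)\,\delta_r(2M_jU)$ lies in $B(p,Kr)$. Here and below, scalars act linearly on $\mg$.

Let $d(p,p_j)\le\rho_j$ and $1\le r\le\rho_j/K$. Theorem \ref{thm:maps}, applied at scale $Kr$, shows that $f_{p,r}=M_j+O(r^{-\alpha})$ on $\delta_KU$. Since the $M_j^{-1}$ are bounded, there is $\eta=Cr^{-\alpha}$ such that, whenever $\eta<1$,
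\begin{equation}\label{eq:sandwich}
Z\cap f(p)\,\delta_r\big((1-\eta)M_jU\big)\ \subset\ f\big(Y\cap B(p,r)\big)\ \subset\ Z\cap f(p)\,\delta_r\big((1+\eta)M_jU\big).
\end{equation}
For the first inclusion, note that a point of the left side is $f(y)$ for some $y\in Y\cap B(p,Kr)$. The estimate on $\delta_KU$ then places $y$ in $B(p,r)$.

In the coordinates $x\mapsto\delta_{1/r}(f(p)^{-1}x)$, the tiles of $Z$ that meet a fixed bounded set have Euclidean diameter $O(1/r)$. So the number of points of $Z$ in each of the two regions in \eqref{eq:sandwich} is the volume of the region divided by $v$, up to $O(r^{Q-1})$. It follows that
\begin{equation}\label{eq:count}
\#\big(Y\cap B(p,r)\big)=v^{-1}2^n|\det M_j|\,r^Q+O(r^{Q-\alpha}).
\end{equation}
This also holds, trivially, for the bounded range of $r$ in which $\eta\ge1$. The main term does not depend on $p$. So (a) holds with $\Omega_j$ the ball of radius $\rho_j/K$ about $p_j$.

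If $G$ is affinely rigid, then \eqref{eq:count} holds for all $p$ and $r$ with a single $M$, which gives (b). If $Y$ is repetitive, fix $p,q\in G$ and $r\ge1$. For large $j$, a translate of $Y\cap(B(p,r)\cup B(q,r))$ occurs in $Y$ with both centers in $\Omega_j$. So (b) follows from (a).
\end{proof}

\section{Bounded Distance Perturbations}

We now compare Theorem \ref{thm:main} with the known sufficient conditions for BD equivalence. In this section $G$ is rigid.

\subsection{Product nets}

The next lemma is a convenient form of results of Laczkovich \cite{Lac} and of \cite[\S3.4]{DKLL}.

\begin{lemma}\label{lem:BD}
Let $Y'\subset\Z^m$ and $w>0$. For $k\ge0$, let $\sigma_k$ be a probability measure on $\Z^m$ supported within distance $C2^k$ of the origin, and set $\epsilon_k=\sup|1_{Y'}*\sigma_k-w|$. If $\sum2^k\epsilon_k<\infty$, then $\widehat{Y'}$ is BD equivalent to a $\Lambda$-net.
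\begin{proof}
Put $\psi_{-1}=1_{Y'}-w$ and $\psi_k=\psi_{k-1}*\sigma_k$. Convolution on $\Z^m$ is commutative, so $|\psi_k|\le\epsilon_k$. Set $\epsilon_{-1}=1+w$. For a finite set $A\subset\Z^m$ with edge boundary $\partial A$, we have
$$\Big|\sum_A(\psi_{k-1}-\psi_k)\Big|\le C2^k\epsilon_{k-1}\,\#\partial A .$$
Summing over $k$ gives $|\#(Y'\cap A)-w\,\#A|\le C\,\#\partial A$. By Laczkovich's criterion \cite{Lac}, there is a BD bijection $\phi:Y'\to w^{-1/m}\Z^m$.

Let $\Lambda$ have its first $m$ entries equal to $w^{-1/m}$ and the others equal to $1$, and let $J=\{0\}^m\times[-\frac12,\frac12)^{n-m}$. For $y\in\widehat{Y'}$ put $z=\phi(\pi y)-\pi y\in V_1$. Send $y$ to the unique $y'\in G(\Lambda)$ with $yz\in y'J$. This map moves points a bounded distance. It is a bijection on each fiber of $\pi$, because each coordinate of $y'-y$ depends only on earlier coordinates of $y$.
\end{proof}
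\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Suppose that $\sum2^kD(2^k)<\infty$. The intervals spanned by the densities of $Y'$ in cubes of side $2^k$ are nested, so they shrink to a number $w$. Since $Y'$ is a net, $w>0$. Now apply Lemma \ref{lem:BD} with $\sigma_k$ uniform on $[0,2^k)^m$.

For the second assertion, we count the points of $\widehat{Y'}$ in a box one coordinate at a time. Once the earlier coordinates are fixed, a coordinate in $V_i$ ranges over an interval of length $2r^i$. Therefore, for $r\ge1$,
\begin{equation}\label{eq:lift}
\#\big(\widehat{Y'}\cap B(p,r)\big)=\#\big(Y'\cap(\pi p+[-r,r]^m)\big)\cdot2^{n-m}r^{Q-m}\big(1+O(r^{-2})\big).
\end{equation}
The integer points of any cube $x+[0,N)^m$ are those of a cube $\pi p+[-r,r]^m$ with $r=N/2$.

Suppose that $\widehat{Y'}$ is rectifiable, and let $\Omega_j$ be as in Theorem \ref{thm:main}(a). The sets $\pi(\Omega_j)$ contain arbitrarily large balls. Since $Y'$ is repetitive, its patterns in any two given cubes both occur in $\pi(\Omega_j)$ for large $j$. Now \eqref{eq:lift} gives $D(N)\le CN^{-1+\epsilon}$.
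\end{proof}

\subsection{Application: substitution nets}

\begin{proof}[Proof of Corollary \ref{cor:BK}]
Choose $\ell\ge4$ so large that $\gamma_0=1-\log2/\log\ell$ exceeds $\gamma$. Consider the primitive substitution
$$\sigma(0)=0^{\ell-1}1,\qquad\sigma(1)=0^{\ell-3}111 .$$
Let $T\subset\Z$ be the set of positions of the letter $1$ in a point of its subshift. Then $T$ is a repetitive net in $\R$, and its increasing enumeration is a BL equivalence with $\Z$. So $Y'=T\times\Z^{m-1}$ is repetitive and BL equivalent to $\Z^m$.

The words $\sigma^k(0)$ and $\sigma^k(1)$ have length $\ell^k$, and their numbers of ones differ by $2^k$. Hence $D(\ell^k)\ge\ell^{-k\gamma_0}$. By Theorem \ref{thm:product}, $\widehat{Y'}$ is not rectifiable.

On the other hand, each of these two words contains $w\ell^k+O(2^k)$ ones, for a fixed $w$. A subword of length $N$ is a concatenation of such words with $\ell^k\le N$, using at most $2\ell$ of them for each $k$. Thus $D(N)=O(N^{-\gamma_0})$, and \eqref{eq:lift} gives $\Delta_{\widehat{Y'}}(r)=O(r^{-\gamma_0})$.
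\end{proof}

\subsection{Application: quasi-crystals}

\begin{proof}[Proof of Theorem \ref{thm:QC}]
Let $\chi$ be the indicator function of $[0,w)$ on $\R/\Z$. Then $Y(a,w)$ is the lift of
$$Y'=\{x\in\Z^m:\chi(\langle a,x\rangle)=1\}.$$
The action of $\Z^m$ on $\R/\Z$ by the rotations $\langle a,x\rangle$ is minimal, and $\chi$ is a right-continuous step function. So $Y'$ is a repetitive net.

(a) Choose $\omega$ with $\omega(a)<\omega<1$, so that $\|qa\|\ge cq^{-\omega}$ for all $q\ge1$. Choose $\epsilon>0$ with $(1+\epsilon)\omega<1-\epsilon$, and put $H=\lceil2^{k(1+\epsilon)}\rceil$. Let $\sigma_k$ be the $\ell$-fold convolution of the uniform measure on $[0,2^k)^m$. Its Fourier transform satisfies
$$|\widehat{\sigma_k}(qa)|\le C(2^k\|qa\|)^{-\ell}\le C2^{-k\epsilon\ell}\qquad(0<|q|\le H).$$
The function $\chi$ lies between two Selberg polynomials of degree $H$, which have bounded coefficients and means $w\pm1/(H+1)$ \cite[Ch.~1]{Mon}. Hence
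$$\sup|1_{Y'}*\sigma_k-w|\le C\big(H^{-1}+H2^{-k\epsilon\ell}\big).$$
For a large fixed $\ell$ this is $O(2^{-k(1+\epsilon)})$, and Lemma \ref{lem:BD} applies.

For (b) and (c) we need a lower bound on $D(N)$. Consider
$$A_N(\theta)=N^{-m}\sum_{x\in[0,N)^m}\chi(\theta+\langle a,x\rangle).$$
This is a right-continuous step function, and its values on the dense set $\langle a,\Z^m\rangle$ are the densities of $Y'$ in cubes of side $N$. So its oscillation is $D(N)$. For $q\ge1$, its $q$-th Fourier coefficient has modulus
$$\frac{|\sin\pi qw|}{\pi q}\cdot\Big|N^{-m}\sum_{x\in[0,N)^m}e^{2\pi i\langle qa,x\rangle}\Big|,$$
where $\pi$ now denotes the number. This modulus is at most the oscillation. The second factor is at least $\frac12$ when $N\|qa\|\le c_m$, for a constant $c_m>0$. Therefore
\begin{equation}\label{eq:lower}
D(N)\ge\frac{\|qw\|}{\pi q}\qquad\text{whenever }N\|qa\|\le c_m .
\end{equation}

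(b) Choose $\omega>1$ and integers $q_j\ge2^j$ with $\|q_ja\|\le q_j^{-\omega}$. Choose $\epsilon>0$ with $1+\epsilon<\omega$. By the Borel--Cantelli lemma, almost every $w$ satisfies $\|q_jw\|\ge q_j^{-\epsilon}$ for all large $j$. Taking $N_j=\lfloor c_mq_j^\omega\rfloor$ in \eqref{eq:lower} gives
$$D(N_j)\ge cN_j^{-(1+\epsilon)/\omega}.$$
Since $(1+\epsilon)/\omega<1$, Theorem \ref{thm:product} shows that $Y(a,w)$ is not rectifiable.

(c) Call $q$ \emph{good} if $\|qw\|\ge\|w\|/2$. Of any two consecutive integers, at least one is good. So for each $j$, the set of $a$ with $\|qa\|<q^{-2}$ for some good $q\ge j$ is open and dense in $\R^m$. If $a\notin\Q^m$ lies in all of these sets, then \eqref{eq:lower} gives $D(N)\ge cN^{-1/2}$ for infinitely many $N$. By Theorem \ref{thm:product}, $Y(a,w)$ is not rectifiable.
\end{proof}

\end{document}
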